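\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\sJ}{\mathcal{J}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\e}{\epsilon}

\title{Martingale Models Consistent with American and European\\ Put Prices at All Strikes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
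Consider a market in which American and European puts with a common maturity are quoted at every strike. Cox and Hoeggerl found a short list of inequalities which the two price curves must satisfy. They built a consistent model when both curves are piecewise linear, and left the general case open.

We prove that the inequalities are always sufficient. The model is an explicit Markov martingale, read off from the convex duals of the two curves. We also determine exactly when the model can be chosen without a jump at time zero. Finally we prove the conjecture of Cox and Hoeggerl that a finite set of quotes either admits a model-independent arbitrage or extends to piecewise linear curves satisfying the inequalities. A linear programme of quadratic size decides the matter.

\smallskip\noindent
{\small{\em Keywords\/}: {\it American put, inverse optimal stopping, convex duality, model-independent arbitrage}}
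\end{abstract}

\section{Introduction}

Consider a stock which pays no dividends, a positive interest rate and a fixed maturity. A martingale model for the discounted stock price produces two functions of the strike: the price of the European put, which is an expectation, and the price of the American put, which is the value of an optimal stopping problem. Computing them is the forward problem. The inverse problem asks which pairs of functions arise in this way, and how to build a model from such a pair.

For European options alone the answer is classical. The price curve encodes the terminal law (Breeden and Litzenberger~\cite{BL}), and every law with the right mean can occur. Davis and Hobson~\cite{DH} treat finitely many quotes. American prices are harder to match, because they depend on when information arrives, and because a single filtration must give the right value to a continuum of stopping problems.

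Cox and Hoeggerl~\cite{CH} showed that absence of arbitrage forces three restrictions on the American curve. It is convex, it lies between explicit bounds, and the early exercise premium per unit of strike is non-decreasing. For curves with finitely many linear pieces they proved the converse, by a recursive algorithm which embeds one piece at a time. They left two questions. The first, raised at the start of their Section~3, is whether the conditions suffice for a continuum of strikes. The second arises because the linear interpolation of finitely many consistent quotes may violate the conditions. In a footnote to the same section they conjecture that every finite set of quotes either has some piecewise linear extension which satisfies the conditions, or admits a model-independent arbitrage. The subject is pursued further in Hoeggerl's thesis~\cite{H}.

Other work on American options without a model has different aims. Hobson and Neuberger~\cite{HNe} and Hobson and Norgilas~\cite{HNo} find the highest price of one American claim given European prices. Bayraktar and Zhou~\cite{BZ} and the recent preprint~\cite{FT} prove fundamental theorems for markets with traded American options; in particular \cite{FT} characterises when one filtered model reproduces a general family of European and American quotes. Our concern is with explicit conditions and an explicit model. The alternative in Theorem~\ref{t:finite} below is a fundamental theorem of this general type, and what we claim there is the finite linear system and the extension which it supplies.

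In this article we answer both questions of Cox and Hoeggerl affirmatively. We do not pass to a limit in their algorithm. Instead we compose the inverse of the convex dual of the American curve with the convex dual of the European curve. This gives one increasing function $\alpha$ on $[0,1]$. The model reveals a uniform random variable gradually, by cutting $[0,1]$ at time $t$ at the points where $\alpha(u)-e^{-rt}u$ equals its running maximum. One auxiliary martingale then verifies the American price at all strikes at once.

Several ingredients are borrowed. Recovering a model from the dual of a value function in its parameter is the technique used for perpetual problems and time-homogeneous diffusions by Ekstr\"om and Hobson~\cite{EH} and, with generalised convexity, by Hobson and Klimmek~\cite{HK}. The link between the premium condition and the Legendre--Fenchel transform, and the idea of splitting the terminal law at successive dates, are in \cite{CH}. The sets at which we cut are those of Riesz's rising sun lemma, and Bertoin~\cite{B} built a fragmentation from them by varying the drift added to a Brownian path. Bounding a stopping value by a dominating martingale is standard, see Rogers~\cite{Rog}.

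\section{The Pricing Problem and its Inverse}
\label{s:setup}

Fix a spot price $s>0$, an interest rate $r>0$ and a maturity $T>0$. Write
\[ D_t=e^{-rt},\qquad \gamma=D_T\in(0,1). \]
A {\em model} is a filtered probability space satisfying the usual conditions, together with a non-negative c\`adl\`ag martingale $(M_t)_{0\le t\le T}$ with mean $s$. The stock price is $M_t/D_t$. The model {\em generates} the curves
\begin{equation}\label{e:prices}
E(K)=\E(\gamma K-M_T)^+,\qquad A(K)=\sup_{\tau\le T}\E(D_\tau K-M_\tau)^+,\qquad K\ge0,
\end{equation}
where the supremum is over stopping times.

We allow $M_0$ to be random. This is the same as allowing a jump immediately after time zero, as is done in \cite{CH}. Indeed, if we replace $M_0$ by $s$ and $\F_0$ by the trivial $\sigma$-algebra, then $A$ is unchanged, by right-continuity and Jensen's inequality. Models with $M_0=s$ are treated in Section~\ref{ss:nojump}.

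The curve $E$ determines the law $\mu$ of $M_T$. Until Section~\ref{s:finite} we therefore fix a probability measure $\mu$ on $[0,\infty)$ with mean $s$, and put
\[ E(K)=\int(\gamma K-x)^+\mu(dx),\qquad P(K)=E(K/\gamma)=\int(K-x)^+\mu(dx). \]

\begin{definition}
The pair $(A,E)$, where $A:[0,\infty)\to\R$, is {\em admissible} if
\begin{enumerate}
\item[(C1)] $A$ is convex;
\item[(C2)] $\max\{E(K),K-s\}\le A(K)\le E(K/\gamma)$ for all $K\ge0$;
\item[(C3)] $(A(K)-E(K))/K$ is non-decreasing on $(0,\infty)$.
\end{enumerate}
\end{definition}

These are the conditions of \cite{CH}. There (C3) appears in the equivalent form $KA'(K+)-A(K)\ge KE'(K+)-E(K)$, and $A$ is also required to be increasing, which follows from (C1) and (C2).

Our first step is to remove the filtration from the description of an exercise rule. Let
\[ h_1(K,x)=K-x,\qquad h_2(K,x)=\gamma K-x,\qquad h_3(K,x)=(\gamma K-x)^+ . \]
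These are the discounted proceeds, when $M_T=x$, of exercising at time zero, of exercising at maturity whatever the price, and of keeping the option until maturity.

\begin{definition}
A {\em plan} is a triple $\phi=(\phi_1,\phi_2,\phi_3)$ of non-negative Borel functions on $[0,\infty)$ with sum $1$. Its value at strike $K$ is
\[ g(K,\phi)=\sum_{\e=1}^3\int\phi_\e(x)h_\e(K,x)\,\mu(dx). \]
We call $A$ an {\em envelope of plans} if $A=\sup_{\phi\in\Phi}g(\cdot,\phi)$ for a set $\Phi$ which contains the constant plans $(1,0,0)$ and $(0,0,1)$.
\end{definition}

The two constant plans have values $K-s$ and $E(K)$.

\begin{lemma}\label{l:necessary}
If a model generates $(A,E)$, then $A$ is an envelope of plans. If $A$ is an envelope of plans, then $(A,E)$ is admissible.
\end{lemma}

The proof is in the Appendix. Our main results (Proposition~\ref{p:forward} and Theorems~\ref{t:main}, \ref{t:nojump} and~\ref{t:finite}) may be summarised as follows. Let
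\[ q(u)=\inf\{x:\mu([0,x])>u\},\qquad L(u)=\int_0^uq(v)\,dv . \]

\medskip\noindent{\bf Forward Problem:} Each suitable increasing function $\alpha$ on $[0,1]$ defines a Markov model with terminal law $\mu$. If $K\alpha-L$ is unimodal, then the American price in this model is $\max_u\{K\alpha(u)-L(u)\}$.

\medskip\noindent{\bf Inverse Problem:} A pair $(A,E)$ is generated by a model if and only if it is admissible. One may take the model defined by the solution $\alpha$ of $B(\alpha(u))=L(u)$, where $B$ is the convex dual of $A$.

\begin{example}
If $A=P$, the upper bound in (C2), then $\alpha(u)=u$. In the model, $M_T$ is revealed at time zero.
\end{example}

\begin{example}\label{ex:uniform}
Let $s=1$, let $\mu$ be uniform on $[0,2]$, and let
\[ A(K)=\frac{\gamma^2K^2}{4(1-(1-\gamma)K)}\quad\text{for }K\le\frac2{2-\gamma},\qquad A(K)=K-1\quad\text{otherwise}. \]
Then $\alpha(u)=\gamma u+(1-\gamma)u^2$. The martingale slides down the curve $(D_t-\gamma)/(1-\gamma)$ until a random time, at which it doubles, and is constant afterwards. We check this in Example~\ref{ex:uniform2}.
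\end{example}

\begin{example}
The quotes $E(s/\gamma)=0$ and $A(2s)=s$ come from the model $M\equiv s$. Their linear interpolations from the origin violate the upper bound in (C2) on $(0,s]$. So finitely many quotes cannot be tested by interpolating them.
\end{example}

\section{Convex Duals and Record Sets}

This section collects the deterministic facts which we need. The proofs are in the Appendix.

Put $u_0=\mu(\{0\})$, so that $u_0<1$. The function $L$ is convex and continuous on $[0,1]$, with $L(1)=s$. It vanishes on $[0,u_0]$ and is strictly increasing on $[u_0,1]$. We use two standard properties of $L$. First, $L(u)=\sup_{K\ge0}\{uK-P(K)\}$. Second, if $X$ has law $\mu$ then $\E[X;H]\ge L(\Prob(H))$ for every event $H$.

For an admissible pair define
\[ B(a)=\sup_{K\ge0}\{aK-A(K)\},\quad 0\le a\le1,\qquad\qquad a_0=A'(0+). \]

\begin{lemma}\label{l:dual}
We have $\gamma u_0\le a_0\le u_0$. The function $B$ is convex and continuous, and $B\ge L$. It vanishes on $[0,a_0]$ and maps $[a_0,1]$ bijectively onto $[0,s]$. Moreover $A(K)=\max_{0\le a\le1}\{aK-B(a)\}$.
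\end{lemma}

\begin{definition}
A {\em profile} is an absolutely continuous function $\alpha$ on $[0,1]$ such that $\alpha(0)=0$, $\alpha(1)=1$, $\alpha(u)\le u$ for all $u$, and $\alpha'\ge\gamma$ almost everywhere. Its {\em record set} at level $\theta\in[0,1]$ is
\[ Z_\theta=\{u\in[0,1]:\ \alpha(u)-\alpha(v)\ge\theta(u-v)\text{ for all }v\in[0,u]\}. \]
The connected components of $[0,1]\setminus Z_\theta$ are the {\em gaps} of $Z_\theta$.
\end{definition}

\begin{lemma}\label{l:records}
Let $\alpha$ be a profile.
\begin{enumerate}
\item[(a)] $Z_\theta$ is closed, contains $0$ and $1$, and decreases as $\theta$ increases. It equals $[0,1]$ for $\theta\le\gamma$, and $Z_\theta=\bigcap_{\theta'<\theta}Z_{\theta'}$ for $\theta>0$.
\item[(b)] If $(v,w)$ is a gap of $Z_\theta$ then $\alpha(w)-\alpha(v)=\theta(w-v)$. If $\alpha$ is differentiable at $u\in Z_\theta\cap(0,1)$ then $\alpha'(u)\ge\theta$.
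\item[(c)] Fix $u\in[0,1]$ and let $z(\theta)=\max(Z_\theta\cap[0,u])$. Then $z$ is non-increasing and left-continuous, and
\[ \int_0^1z(\theta)\,d\theta=\alpha(u). \]
\end{enumerate}
\end{lemma}

\section{Application of record sets to the Forward Problem}
\label{s:forward}

Fix a profile $\alpha$. Let $\Omega=(0,1)$ with Lebesgue measure. Let $\F_t$ be generated by the gaps of $Z_{D_t}$, the Borel subsets of $Z_{D_t}\cap\Omega$ and the null sets. The record sets grow with $t$, so this is a filtration, and $\F_T$ contains every Borel set.

For integrable $f$ we always use the following version of $\E[f\mid\F_t]$. On each gap of $Z_{D_t}$ it is the average of $f$ over that gap, and on $Z_{D_t}$ it is $f$ itself. Define
\begin{equation}\label{e:model}
M_t=\E[q\mid\F_t].
\end{equation}

\begin{lemma}\label{l:model}
Equation (\ref{e:model}) defines a model. The law of $M_T$ is $\mu$, and $M$ is a Markov process with respect to $(\F_t)$.
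\end{lemma}

\begin{proof}
Let $f$ be integrable, let $t<T$ and let $u\in\Omega$. If $u\in Z_{D_t}$, then $\E[f\mid\F_{t'}](u)=f(u)$ for all $t'\ge t$. Suppose instead that $u$ lies in a gap $(v,w)$ of $Z_{D_t}$. By Lemma~\ref{l:records}(a) and compactness, each compact subinterval of $(v,w)$ is disjoint from $Z_{D_{t'}}$ when $t'>t$ is close enough to $t$. Hence the gap containing $u$ increases to $(v,w)$ as $t'\downarrow t$, and the averages of $f$ converge.

Thus every path of $\E[f\mid\F_t]$ is right-continuous. Backward martingale convergence now gives $\F_{t+}=\F_t$. The martingale $M$ is right-continuous, so it has left limits almost surely. Also $M_T=q$ has law $\mu$.

Call a gap of $Z_{D_t}$ {\em live} if $q$ is not constant on it. Outside the live gaps, $M$ is constant from time $t$ onwards. On a live gap $(v,w)$ we have $q(v)<M_t<q(w-)$. Since $q$ is non-decreasing, $M_t$ takes this value nowhere else. So $M_t$ determines whether the sample point lies in a live gap, and if so in which one. It therefore determines the conditional law of the future of $M$ given $\F_t$.
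\end{proof}

We call a function on $[0,1]$ {\em unimodal} if, for some $u^*\in[0,1]$, it is non-decreasing on $[0,u^*]$ and non-increasing on $[u^*,1]$.

\begin{proposition}\label{p:forward}
Let $K\ge0$ and suppose that $f_K=K\alpha-L$ is unimodal. Then the American put with strike $K$ has price $\max f_K$ in the model (\ref{e:model}), and an optimal stopping time exists.
\end{proposition}

\begin{proof}
We begin with the upper bound. Let $\beta=\alpha'$ where the derivative exists and $\beta=1$ elsewhere, and set $Y_t=\E[\beta\mid\F_t]$. By Lemma~\ref{l:records}(b), $Y_t=D_t$ on the gaps of $Z_{D_t}$, and $Y_t=\beta\ge D_t$ on $Z_{D_t}$. Hence $Y_t\ge D_t$ at all times and at all sample points. For any stopping time $\tau$, optional sampling and Jensen's inequality give
\[ \E(D_\tau K-M_\tau)^+\le\E(KY_\tau-M_\tau)^+\le\int_0^1(K\beta-q)^+du=\int_0^1(f_K')^+du . \]
The last integral equals $\max f_K$, because $f_K$ is absolutely continuous and unimodal, with $f_K(0)=0$.

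For the lower bound fix $u\in[0,1]$, and let $z$ be as in Lemma~\ref{l:records}(c). Put $H=(0,u]$ and
\[ \tau(v)=T\wedge\inf\{t\in[0,T]:v\le z(D_t)\},\qquad v\in\Omega . \]
Here and below intervals are intersected with $\Omega$. The map $t\mapsto z(D_t)$ is non-decreasing and right-continuous. So for $t<T$,
\[ \{\tau\le t\}=H\cap\{\tau\le t\}=(0,z(D_t)] . \]
This set is in $\F_t$, because $z(D_t)\in Z_{D_t}$. Therefore $\tau$ is a stopping time and $H\in\F_\tau$.

Since $z(\theta)=u$ for $\theta\le\gamma$, we have $H\cap\{D_\tau\ge\theta\}=(0,z(\theta)]$ for every $\theta\in[0,1]$. It follows that
\[ \E[D_\tau;H]=\int_0^1z(\theta)\,d\theta=\alpha(u),\qquad \E[M_\tau;H]=\E[M_T;H]=L(u). \]
Hence $\E(D_\tau K-M_\tau)^+\ge\E[D_\tau K-M_\tau;H]=f_K(u)$. Now choose $u$ to maximise $f_K$.
\end{proof}

In words, the American put has the same price as the European option to exchange $M_T$ for $K$ units of $Y_T$. The martingale $Y$ does not depend on $K$.

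\begin{example}\label{ex:uniform2}
In Example~\ref{ex:uniform} we have $q(u)=2u$ and $L(u)=u^2$. For $\alpha(u)=\gamma u+(1-\gamma)u^2$ the ratio $q/\alpha'$ is increasing, so every $f_K$ is unimodal. Maximising this quadratic gives the stated curve $A$. The record set at time $t$ is $\{0\}\cup[\zeta_t,1]$, where $\zeta_t=(D_t-\gamma)/(1-\gamma)$. Hence $M_t(u)=\zeta_t$ while $\zeta_t>u$, and $M_t(u)=2u$ afterwards.
\end{example}

\section{Application of convex duality to the Inverse Problem}

\subsection{Existence}

Let $(A,E)$ be admissible. Using Lemma~\ref{l:dual}, let $B^{-1}:[0,s]\to[a_0,1]$ be the inverse of $B$, and define $\alpha(0)=0$ and
\begin{equation}\label{e:alpha}
\alpha(u)=\begin{cases} a_0u/u_0, & 0<u\le u_0,\\ B^{-1}(L(u)), & u_0<u\le1.\end{cases}
\end{equation}

\begin{proposition}\label{p:profile}
The function $\alpha$ is a profile. For every $K\ge0$ the function $K\alpha-L$ is unimodal, with maximum $A(K)$.
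\end{proposition}

\begin{proof}
By Lemma~\ref{l:dual}, $\alpha$ is a continuous increasing map of $[0,1]$ onto itself, and $B\circ\alpha=L$. So $K\alpha-L$ is the concave function $a\mapsto aK-B(a)$ composed with $\alpha$. This proves the second assertion.

The function $\alpha$ is linear on $[0,u_0]$ and locally Lipschitz on $(u_0,1)$. Being continuous and monotone, it is absolutely continuous. If $u_0>0$ then its slope on $[0,u_0]$ lies in $[\gamma,1]$. For $u>u_0$ we have $B(u)\ge L(u)=B(\alpha(u))>0$, and so $\alpha(u)\le u$.

It remains to bound $\alpha'$ from below on $(u_0,1)$. This is where (C3) is used. Fix $u\in(u_0,1)$, and put $a=\alpha(u)\in(a_0,1)$ and $K=B'(a+)\in(0,\infty)$. Then $a$ maximises $a'K-B(a')$ over $a'$, so $A(K)=aK-B(a)$. Thus $a$ is a subgradient of $A$ at $K$, and $a\ge A'(K-)$. Taking left derivatives in (C3), we obtain
\[ L(u)=aK-A(K)\ge KA'(K-)-A(K)\ge KE'(K-)-E(K)=\int_{[0,\gamma K)}x\,\mu(dx)=L(v), \]
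where $v=\mu([0,\gamma K))$. As $u>u_0$, this gives $u\ge v$, and therefore $q(u)\ge\gamma K$. By the chain rule for right derivatives, $\alpha'(u+)=q(u)/K\ge\gamma$.
\end{proof}

\begin{theorem}\label{t:main}
Let $\mu$ be any probability measure on $[0,\infty)$ with mean $s$, and let $A:[0,\infty)\to\R$. The following are equivalent:
\begin{enumerate}
\item[(i)] some model generates $(A,E)$;
\item[(ii)] $A$ is an envelope of plans;
\item[(iii)] $(A,E)$ is admissible.
\end{enumerate}
In that case $(A,E)$ is generated by the Markov model given by (\ref{e:model}) and (\ref{e:alpha}), and every American put has an optimal exercise time in this model.
\end{theorem}

\begin{proof}
Lemma~\ref{l:necessary} shows that (i) implies (ii) and that (ii) implies (iii). Assume (iii). By Proposition~\ref{p:profile} and Lemma~\ref{l:model}, equations (\ref{e:model}) and (\ref{e:alpha}) define a Markov model with European prices $E$. By Propositions~\ref{p:forward} and~\ref{p:profile}, its American prices are $A$ and are attained.
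\end{proof}

Condition (ii) is a form of generalised convexity. It also settles the case in which American puts are quoted on an arbitrary set of strikes.

\begin{corollary}
Suppose that $E$ is given, and that American prices $a_k\ge\max\{E(k),k-s\}$ are given for $k$ in a set $\sK\subseteq[0,\infty)$. Let
\[ \bar A(K)=\sup\{g(K,\phi):\ g(k,\phi)\le a_k\text{ for all }k\in\sK\}. \]
A model reproduces these data if and only if $\bar A(k)=a_k$ on $\sK$. In that case $\bar A$ is the pointwise largest American curve among such models.
\end{corollary}

\begin{proof}
The function $\bar A$ is an envelope of plans, so $(\bar A,E)$ is generated by a model, and $\bar A(k)\le a_k$ on $\sK$. The American curve of any consistent model is an envelope of plans which lie below the quotes. It is therefore at most $\bar A$.
\end{proof}

\subsection{Models without an initial jump}
\label{ss:nojump}

It is customary to require $M_0=s$. This imposes one further condition: roughly, $A$ and its upper bound $P$ may share no supporting line with slope strictly between $0$ and $1$. If $\mu$ is a point mass then $M\equiv s$ and there is nothing to prove.

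\begin{theorem}\label{t:nojump}
Suppose that $\mu$ is not a point mass. An admissible pair is generated by a model with $M_0=s$ if and only if
\begin{equation}\label{e:strict}
B(a)>L(a)\qquad\text{for all }a\in(0,1)\text{ with }a\ge u_0 .
\end{equation}
In that case $\F_0$ is trivial in the model of Theorem~\ref{t:main}.
\end{theorem}

\begin{proof}
Assume (\ref{e:strict}). For $u\in(u_0,1)$ we have $B(u)>L(u)=B(\alpha(u))$, so $\alpha(u)<u$. If $u_0>0$ then $B(u_0)>0$, so $a_0<u_0$ and $\alpha(u)<u$ on $(0,u_0]$ too. Hence $Z_1=\{0,1\}$ and $\F_0$ is trivial.

Conversely, take any model with $M_0=s$ which generates $(A,E)$. To a stopping time $\tau$ and an event $H\in\F_\tau$ attach the triple
\[ (c,b,m)=\big(\E[D_\tau;H],\ \E[M_T;H],\ \Prob(H)\big). \]
Let $t\in(0,T]$. Then $H\cap\{\tau\le t\}\in\F_t$, so $b\ge\E[M_t;H,\tau\le t]$. Also $(1-D_t)\Prob(H,\tau>t)\le m-c$. Hence
\begin{equation}\label{e:triple}
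c\le m,\qquad L(m)\le b,\qquad b\ge s\Big(m-\frac{m-c}{1-D_t}\Big)-\E|M_t-s| .
\end{equation}
These inequalities persist on the closed convex hull $\Delta$ of the triples, which is compact. By optional sampling, $A(K)=\max_\Delta(Kc-b)$. The minimax theorem then gives
\[ B(a)=\sup_{K\ge0}\min_\Delta\{K(a-c)+b\}=\min\{b:(c,b,m)\in\Delta,\ c\ge a\}. \]

Suppose that $B(a)=L(a)$ for some $a\in(0,1)$ with $a\ge u_0$. Then some point of $\Delta$ has $a\le c\le m$ and $L(m)\le b=L(a)$. As $L$ is strictly increasing on $[u_0,1]$, we get $m=c=a$. The last inequality in (\ref{e:triple}) becomes $L(a)\ge sa-\E|M_t-s|$. Let $t\downarrow0$. By right-continuity and uniform integrability, $L(a)\ge sa$. Since $L$ is convex with $L(0)=0$ and $L(1)=s$, it must be linear. So $\mu$ is a point mass, a contradiction.
\end{proof}

\begin{example}
It is not enough that $A<P$ wherever $P(K)>(K-s)^+$. Let $\mu=\frac12(\delta_1+\delta_3)$ and $s=2$. Take the plan with $\phi(1)=(\frac12,0,\frac12)$ and $\phi(3)=(0,0,1)$, and let $A(K)=\max\{g(K,\phi),E(K),K-2\}$. This pair is admissible, and $A<P$ on $(1,3)$. But $A(K)\ge(K-1)/4$ for all $K$, so $B(\frac14)=\frac14=L(\frac14)$. Every consistent model jumps at time zero.
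\end{example}

\subsection{Non-uniqueness}

The two curves do not determine the model, nor even its marginal laws before maturity.

\begin{example}
Let $\mu=\frac12(\delta_0+\delta_2)$ and $c\in(\gamma/2,1/2)$. Take any profile with $\alpha(\frac12)=c$ which is linear on $[\frac12,1]$. Proposition~\ref{p:forward} gives $A(K)=\max\{cK,K-1\}$. If $\alpha$ is also linear on $[0,\frac12]$, then $M_t>0$ as long as $D_t>2c$. If instead $\alpha(u)=\min\{u,c-\gamma(\frac12-u)\}$ on $[0,\frac12]$, then $M_0=0$ with positive probability.
\end{example}

\section{Further remarks}

\subsection{Continuous price processes}

Our models have jumps. Requiring continuous paths does not lead to any further closed condition on prices.

\begin{proposition}\label{p:continuous}
Let $(A,E)$ be admissible and $n\ge1$. There is a model with continuous paths and $M_0=s$ which generates a pair $(A_n,E)$ with $|A_n(K)-A(K)|\le rTK/n$ for all $K$.
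\end{proposition}

\begin{proof}
Let $t_i=iT/n$ for $1\le i\le n$. In any model, round a stopping time $\tau$ up to the first $\tau'\ge\tau$ in $\{t_1,\dots,t_n\}$. By Jensen's inequality,
\[ \E(D_\tau K-M_\tau)^+\le\E(D_\tau K-M_{\tau'})^+\le\E(D_{\tau'}K-M_{\tau'})^++rTK/n . \]
So the American price exceeds the Bermudan price for these dates by an amount in $[0,rTK/n]$.

Now let $M$ be the Markov model of Theorem~\ref{t:main}, and let $W$ be a Brownian motion. Using quantile transforms, construct a copy $(N_i)$ of the chain $(M_{t_i})$ in which $N_1$ is a function of $W_{t_1}$, and $N_i$ is a function of $N_{i-1}$ and $W_{t_i}-W_{t_{i-1}}$. The martingale $\E[N_n\mid\F^W_t]$ is continuous, starts at $s$, and equals $N_i$ at time $t_i$. Both chains are Markov in their filtrations and have the same law. By backward induction they give the same Bermudan prices.
\end{proof}

\subsection{Scope}

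We used only that $D$ is deterministic, continuous and strictly decreasing, with $D_0=1$ and $D_T>0$. So the results hold for time-dependent positive interest rates, with $rT/n$ replaced by the modulus of continuity of $D$ in Proposition~\ref{p:continuous}. We make no claim about stocks which pay dividends, or about American options with several maturities. Nor do we determine which complete curves are generated exactly by continuous models.

\section{Applications to Markets with Finitely Many Quotes}
\label{s:finite}

Now suppose that European puts are quoted at prices $e_j$, $j\in\sJ$, and American puts at prices $a_k$, $k\in\sK$. Here $\sJ$ and $\sK$ are finite sets of positive strikes, not both empty. The law $\mu$ is no longer given.

A {\em strategy} consists of static positions in the quoted options, a rule for exercising the long American positions, and a bounded stock position which is changed a bounded number of times, apart from deliveries on exercise. It is financed through the bank account. Decisions may depend measurably on past prices and on the exercises made so far by the holders of our short positions. Following \cite{DH,CH}, a strategy is a {\em model-independent arbitrage} if its initial cost is negative and its terminal value is non-negative, for every price path and every behaviour of those holders.

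\subsection{A linear system}

Let $X=\{0\}\cup\{\gamma K:K\in\sJ\cup\sK\}$, $\bar x=\max X$ and $\bar X=X\cup\{\infty\}$. If $h$ is a function on $[0,\infty)$ which is eventually affine, let $h(\infty)$ denote its final {\em slope}. Thus $h_1(K,\infty)=h_2(K,\infty)=-1$ and $h_3(K,\infty)=0$. For $p\in\R^{\bar X}$ write $\langle p,h\rangle=\sum_{x\in\bar X}p(x)h(x)$. The coordinate $p(\infty)$ records the part of the mean which is carried far out in the tail.

Let $\sH$ be the space of continuous functions on $[0,\infty)$ which are affine between consecutive points of $X$ and on $[\bar x,\infty)$. Restriction to $\bar X$ identifies $\sH$ with $\R^{\bar X}$. A function in $\sH$ is non-negative if and only if its restriction is. For quoted strikes $K$, each $h_\e(K,\cdot)$ lies in $\sH$.

Let $I=\sK\cup\{\mathrm{now},\mathrm{end}\}$. The {\em actions} available to $i\in I$ are $\e\in\{1,2,3\}$ if $i\in\sK$, only $\e=1$ if $i=\mathrm{now}$, and only $\e=3$ if $i=\mathrm{end}$. The unknowns are non-negative vectors $p$ and $p^{i,\e}$ in $\R^{\bar X}$, one for each available action. With
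\[ g_i(K)=\sum_\e\langle p^{i,\e},h_\e(K,\cdot)\rangle, \]
the system is
\begin{align}
&\langle p,1\rangle=1,\qquad\langle p,x\rangle=s,\qquad\langle p,h_3(j,\cdot)\rangle=e_j&&(j\in\sJ),\label{e:L1}\\
&\textstyle\sum_\e p^{i,\e}=p&&(i\in I),\label{e:L2}\\
&g_i(k)\le a_k&&(i\in I,\ k\in\sK),\label{e:L3}\\
&g_k(k)\ge a_k&&(k\in\sK).\label{e:L4}
\end{align}
For $n$ quotes there are $O(n^2)$ unknowns and constraints.

\subsection{The extension conjecture}

\begin{theorem}\label{t:finite}
\begin{enumerate}
\item[(a)] There is no model-independent arbitrage if and only if (\ref{e:L1})--(\ref{e:L4}) has a solution.
\item[(b)] Given a solution, the functions $E(K)=\langle p,h_3(K,\cdot)\rangle$ and $A(K)=\max_{i\in I}g_i(K)$ are piecewise linear, agree with the quotes, and satisfy (C1)--(C3). Also $E$ is convex, and $(\gamma K-s)^+\le E(K)\le\gamma K$.
\item[(c)] A model reproduces the quotes if and only if there is a solution in which $p^{i,\e}(\bar x)>0$ whenever $p^{i,\e}(\infty)>0$. If $e_j=\gamma j-s$ for some $j\in\sJ$, then every solution has this property.
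\end{enumerate}
\end{theorem}

Parts (a) and (b) prove the conjecture of \cite{CH}. The last hypothesis in (c) is the normalisation adopted in that paper. Under it, the quotes admit either a model or a model-independent arbitrage, and not both.

\begin{proof}
(b) By (\ref{e:L1}) and (\ref{e:L2}), $g_{\rm now}(K)=K-s$ and $g_{\rm end}=E$. The quotes are matched because of (\ref{e:L1}), (\ref{e:L3}) and (\ref{e:L4}). The restriction of $p$ to $X$ is a probability measure with mean at most $s$, which gives the claims about $E$. Each $g_i$ is the value of a plan for this measure, minus a non-negative constant. As in the proof of Lemma~\ref{l:necessary}, $g_i$ is therefore convex, $g_i(K)\le E(K/\gamma)$, and $(g_i(K)-E(K))/K$ is non-decreasing. These properties pass to the maximum.

\smallskip
(c) Suppose that a model reproduces the quotes, and let $(A,E)$ be its curves. By Theorem~\ref{t:main} we may assume that optimal exercise times exist. The proof of Lemma~\ref{l:necessary} then gives, for each $k\in\sK$, a plan $\phi^k$ with $g(\cdot,\phi^k)\le A$ and $g(k,\phi^k)=a_k$. Let $\phi^{\rm now}=(1,0,0)$ and $\phi^{\rm end}=(0,0,1)$.

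For a finite measure $\nu$ with finite mean, define $\hat\nu\in\R^{\bar X}$ by $\langle\hat\nu,h\rangle=\int h\,d\nu$ for all $h\in\sH$. Then $\hat\nu\ge0$, and
\[ \hat\nu(\infty)=\int(x-\bar x)^+\nu(dx),\qquad\hat\nu(\bar x)\ge\nu([\bar x,\infty)). \]
Applying this map to $\mu$ and to the measures $\phi^i_\e\mu$ gives a solution of the required kind.

Conversely, take such a solution. For large $R$ the measures
\[ \nu^{i,\e}=\sum_{x\in X}p^{i,\e}(x)\delta_x+\frac{p^{i,\e}(\infty)}R(\delta_{\bar x+R}-\delta_{\bar x}) \]
are non-negative, and $\hat\nu^{i,\e}=p^{i,\e}$. The sum $\mu=\sum_\e\nu^{i,\e}$ does not depend on $i$, and is a probability measure with mean $s$. The densities $d\nu^{i,\e}/d\mu$ define plans, whose envelope takes the value $a_k$ at each $k\in\sK$. Theorem~\ref{t:main} supplies a model.

Finally, if $e_j=\gamma j-s$ then (\ref{e:L1}) gives $\langle p,(x-\gamma j)^+\rangle=0$. Hence $p(\infty)=0$, and the condition holds trivially.

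\smallskip
(a) Suppose that the system has no solution. Farkas' lemma provides the following multipliers. Those of (\ref{e:L1}) form a European payoff
\[ F(x)=b_0+b_1x+\sum_jc_jh_3(j,x),\quad\text{with price}\quad\pi=b_0+b_1s+\sum_jc_je_j . \]
Those of (\ref{e:L2}) are functions $\psi_i\in\sH$. Those of (\ref{e:L3}) and (\ref{e:L4}) are numbers $w_{ik}\ge0$ and $n_k\ge0$. They satisfy
\begin{gather}
\pi+\sum_{i,k}w_{ik}a_k-\sum_kn_ka_k<0,\qquad F+\sum_i\psi_i\ge0,\label{e:farkas1}\\
G_{i,\e}:=\sum_kw_{ik}h_\e(k,\cdot)-n_ih_\e(i,\cdot)\ge\psi_i\label{e:farkas2}
\end{gather}
for each available action, the term in $n_i$ being absent when $i\notin\sK$. The inequalities between functions hold on $\bar X$, and hence on $[0,\infty)$.

Buy $F$. For each $i\in I$ open an account which is long $w_{ik}$ American puts of each strike $k$ and, if $i\in\sK$, short $n_i$ American puts of strike $i$. The total cost is negative by (\ref{e:farkas1}). In the account `now', exercise everything at once. In the account `end', wait until maturity. In an account $i\in\sK$, whenever a fraction of the short position is exercised before maturity, exercise the same fraction of each long position. Carry all the resulting cash and stock to time $T$, and then exercise those remaining long puts which are in the money.

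A put of strike $K$ exercised at time $t$ contributes
\[ D_tK-M_T=\lambda h_1(K,M_T)+(1-\lambda)h_2(K,M_T),\qquad\lambda=\frac{D_t-\gamma}{1-\gamma}, \]
to the discounted terminal value, and $\lambda\in[0,1]$ does not depend on $K$. At maturity a long put pays $h_3$, and a short put costs at most $h_3$. So the discounted terminal value of account $i$ is at least a convex combination of the numbers $G_{i,\e}(M_T)$. By (\ref{e:farkas2}) it is at least $\psi_i(M_T)$. By (\ref{e:farkas1}) the whole portfolio has non-negative terminal value, and is a model-independent arbitrage.

Now suppose that the system has a solution. We claim that the quotes are a limit of prices in continuous models with $M_0=s$. By Proposition~\ref{p:continuous}, it is enough to exhibit them as a limit of prices in arbitrary models. If $p(\infty)=0$ this follows from (c). Otherwise, for $\eta\in(0,1)$ define $R$ by $(1-\eta)(s-p(\infty))+\eta R=s$, and put
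\[ \nu^{i,\e}=(1-\eta)\sum_{x\in X}p^{i,\e}(x)\delta_x+\eta\,\frac{p^{i,\e}(\infty)}{p(\infty)}\,\delta_R . \]
As in (c), these measures define a law with mean $s$ and an envelope of plans, and hence a model. As $\eta\downarrow0$ we have $\eta R\to p(\infty)$. So the prices in this model converge to the functions in (b), which proves the claim.

A model-independent arbitrage would therefore have negative cost at the prices of some continuous model. In that model let the holders of the short positions exercise almost optimally. Trading in the stock has zero expected discounted gain, and no exercise rule earns more than the model price of a long position. So the expected discounted terminal value is negative, a contradiction.
\end{proof}

\begin{corollary}
For fixed $\sJ$ and $\sK$, the quote vectors which admit no model-independent arbitrage form a polytope $\Pi$. Every point in the relative interior of $\Pi$ is reproduced exactly by a model with continuous paths and $M_0=s$.
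\end{corollary}

\begin{proof}
By Theorem~\ref{t:finite}(a), $\Pi$ is a projection of a polyhedron, and by (b) it is bounded. Let $\Pi_c$ be the set of price vectors of continuous models with $M_0=s$. It is convex, since we may choose between two such models by an $\F_0$-measurable coin toss. It is contained in $\Pi$ by (c), and is dense in $\Pi$ by the proof of (a). A convex set contains the relative interior of its closure \cite[Theorem 6.3]{Roc}.
\end{proof}

\appendix
\section{Proofs}

\subsection{The Pricing Problem and its Inverse}

\begin{proof}[Proof of Lemma~\ref{l:necessary}]
Take a model which generates $(A,E)$. For a stopping time $\tau$ and $H\in\F_\tau$ let
\[ V_{\tau,H}(K)=\E[D_\tau K-M_\tau;H]+\E[(\gamma K-M_T)^+;H^c]. \]
The time which equals $\tau$ on $H$ and $T$ on $H^c$ is a stopping time, so $V_{\tau,H}\le A$. If $H=\{D_\tau K>M_\tau\}$ then $V_{\tau,H}(K)\ge\E(D_\tau K-M_\tau)^+$. Hence $A=\sup V_{\tau,H}$, and the supremum is attained at $K$ if there is an optimal stopping time for that strike.

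By optional sampling we may replace $M_\tau$ by $M_T$ in the definition of $V_{\tau,H}$. Write $D_\tau=\lambda+(1-\lambda)\gamma$, with $\lambda$ a random variable in $[0,1]$. Then $V_{\tau,H}=g(\cdot,\phi)$, where
\[ \phi(M_T)=\E\big[(\lambda1_H,\ (1-\lambda)1_H,\ 1_{H^c})\mid M_T\big]. \]
The choices $\tau=0$, $H=\Omega$ and $H=\emptyset$ give the two constant plans. So $A$ is an envelope of plans.

For the second assertion, fix $x\ge0$. Each $h_\e(K,x)$ is convex in $K$ and at most $(K-x)^+$. Moreover
\[ \frac{h_2-h_3}K=-\Big(\frac xK-\gamma\Big)^+,\qquad\frac{h_1-h_3}K=1-\gamma-\Big(\frac xK-\gamma\Big)^+ \]
are non-decreasing in $K$. Thus (C1), (C3) and the upper bound in (C2) hold for each $g(\cdot,\phi)$, and they are preserved under suprema. The constant plans give the lower bound in (C2).
\end{proof}

\subsection{Convex Duals and Record Sets}

\begin{proof}[Proof of Lemma~\ref{l:dual}]
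The functions $E\le A\le P$ vanish at $0$, and $E'(0+)=\gamma u_0$, $P'(0+)=u_0$. This gives the bounds on $a_0$.

From $(K-s)^+\le A\le P$ we get $L(a)\le B(a)\le sa$. In particular $B(0)=0$ and $B(1)=s$. The function $B$ is finite, convex and lower semicontinuous on $[0,1]$, and hence continuous. It vanishes at $a$ exactly when $A(K)\ge aK$ for all $K$, that is, when $a\le a_0$. By convexity it is strictly increasing on $[a_0,1]$.

Finally, $A$ is convex with $0\le A(K)\le K$. So at each $K\ge0$ it has a subgradient $a\in[0,1]$, and $A(K)=aK-B(a)$ for this $a$. For all other $a$ we have $A(K)\ge aK-B(a)$ by definition.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:records}]
(a) We have $1\in Z_\theta$ because $1-\alpha(v)\ge1-v\ge\theta(1-v)$. We have $Z_\theta=[0,1]$ for $\theta\le\gamma$ because $\alpha'\ge\gamma$. The other claims follow from the definition and the continuity of $\alpha$.

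(b) Write $\alpha_\theta(u)=\alpha(u)-\theta u$. Then $u\in Z_\theta$ means that $\alpha_\theta(u)=\max_{[0,u]}\alpha_\theta$. In particular, every maximiser of $\alpha_\theta$ over an interval $[0,u]$ lies in $Z_\theta$.

If $u$ is in a gap $(v,w)$, such a maximiser must be at most $v$. Since $v\in Z_\theta$, this gives $\alpha_\theta(u)\le\alpha_\theta(v)$. Letting $u\uparrow w$ we get $\alpha_\theta(w)\le\alpha_\theta(v)$. The reverse inequality holds because $w\in Z_\theta$. The claim about $\alpha'(u)$ follows by letting $v\uparrow u$ in the definition of $Z_\theta$.

(c) Monotonicity of $z$ follows from (a). The limit of $z(\theta')$ as $\theta'\uparrow\theta$ is at least $z(\theta)$. It lies in each closed set $Z_{\theta'}\cap[0,u]$ with $\theta'<\theta$, and hence in $Z_\theta\cap[0,u]$. So it equals $z(\theta)$.

Let $m(\theta)=\max_{[0,u]}\alpha_\theta$, which is a convex Lipschitz function of $\theta$. Every maximiser lies in $Z_\theta\cap[0,u]$, and so is at most $z(\theta)$. Since $z(\theta)\in Z_\theta$, the point $z(\theta)$ is itself a maximiser. Hence $-z(\theta)$ is a subgradient of $m$ at $\theta$, and
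\[ \int_0^1z(\theta)\,d\theta=m(0)-m(1). \]
Here $m(0)=\alpha(u)$ because $\alpha$ is increasing, and $m(1)=0$ because $\alpha(v)\le v$ and $\alpha(0)=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BZ} E.~Bayraktar and Z.~Zhou. No-arbitrage and hedging with liquid American options. {\em Mathematics of Operations Research}, 44, 2019.

\bibitem{B} J.~Bertoin. A fragmentation process connected to Brownian motion. {\em Probability Theory and Related Fields}, 117:289--301, 2000.

\bibitem{BL} D.~T. Breeden and R.~H. Litzenberger. Prices of state-contingent claims implicit in option prices. {\em Journal of Business}, 51:621--651, 1978.

\bibitem{CH} A.~M.~G. Cox and C.~Hoeggerl. Model-independent no-arbitrage conditions on American put options. {\em Mathematical Finance}, 26(2), 2016. arXiv:1301.5467.

\bibitem{DH} M.~H.~A. Davis and D.~G. Hobson. The range of traded option prices. {\em Mathematical Finance}, 17:1--14, 2007.

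\bibitem{EH} E.~Ekstr\"om and D.~Hobson. Recovering a time-homogeneous stock price process from perpetual option prices. {\em Annals of Applied Probability}, 21:1102--1135, 2011.

\bibitem{HK} D.~Hobson and M.~Klimmek. Constructing time-homogeneous generalised diffusions consistent with optimal stopping values. {\em Stochastics}, 83, 2011. arXiv:1005.0160.

\bibitem{HNe} D.~Hobson and A.~Neuberger. Model uncertainty and the pricing of American options. {\em Finance and Stochastics}, 21:285--329, 2017.

\bibitem{HNo} D.~Hobson and D.~Norgilas. Robust bounds for the American put. {\em Finance and Stochastics}, 23, 2019. arXiv:1711.06466.

\bibitem{H} C.~Hoeggerl. {\em Model-Independent Arbitrage Bounds on American Put Options}. PhD thesis, University of Bath, 2014.

\bibitem{FT} Model-free fundamental theorems with European and American options. Preprint, arXiv:2612.43699.

\bibitem{Roc} R.~T. Rockafellar. {\em Convex Analysis}. Princeton University Press, 1970.

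\bibitem{Rog} L.~C.~G. Rogers. Monte Carlo valuation of American options. {\em Mathematical Finance}, 12:271--286, 2002.

\end{thebibliography}
\end{document}
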